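\documentclass{amsart}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\def\GL{{\rm GL}}
\begin{document}
\openup 1.8\jot
\title[Non-commuting sets and the index of the centre]{Non-commuting sets in
extraspecial groups and an application to the index of the centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for each fixed prime $p$, the largest pairwise non-commuting
subset of an extraspecial group of order $p^{1+2m}$ has $m^{p-1+o(1)}$
elements. More generally, the largest partial ovoid of the symplectic polar
space $W(2m-1,p^f)$ has $m^{f(p-1)+o(1)}$ points, so the $p$-rank bound of
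Blokhuis and Moorhouse has the correct exponent.

We apply this to the problem of Erd\H{o}s and B.~H.~Neumann. If a group has no
more than $n$ pairwise non-commuting elements, then the index of its centre is
$p^ab$, where $p$ is a prime, $\log p^a\leq n^{1/(p-1)+o(1)}$ and
$\log b\leq n^{o(1)}$. The exponent $1/(p-1)$ is best possible for every $p$.
In particular, among such groups of odd order, the largest index of the centre
and the largest number of abelian subgroups needed in a covering are both
$\exp(n^{1/2+o(1)})$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a group $G$, let $\omega(G)$ be the largest size of a set of pairwise
non-commuting elements of $G$, that is, the clique number of its non-commuting
graph. Pyber~\cite{Pyber} proved that $|G:Z(G)|$ is at most exponential in
$\omega(G)$, and the extraspecial $2$-groups show that this cannot be improved.
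In this paper we show that the exponential behaviour belongs to the prime $2$
alone, and we find what replaces it at every other prime. We also show that no
two primes can contribute substantially in the same group. Earlier work is
discussed in Subsection~\ref{sec:history}.

All logarithms are to base $2$. Our error terms are powers of
\begin{equation}\label{eq:lambda}
\lambda(n)=2^{(\log n)^{4/5}}=n^{o(1)}.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. If $n\geq 3$ and
$G$ is a group with $\omega(G)\leq n$, then there is a prime $p$ such that
$|G:Z(G)|=p^ab$, with
$$\log p^a\leq n^{1/(p-1)}\lambda(n)^c\qquad\textrm{and}\qquad
\log b\leq\lambda(n)^c.$$
For each prime $p$, the exponent $1/(p-1)$ is best possible.
\end{theorem}

The main work lies in constructing large non-commuting sets in extraspecial
groups. We describe this first, and then the consequences for abelian coverings.

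\subsection{Extraspecial groups and the lower bound}\label{sec:extraspecial}

Let $\nu(m,q)$ be the largest number of pairwise non-orthogonal vectors in a
symplectic space of dimension $2m$ over $\F_q$. In the language of finite
geometry, this is the largest size of a \emph{partial ovoid} of $W(2m-1,q)$. If
$E$ is extraspecial of order $p^{1+2m}$, then commutation makes $E/Z(E)$ into a
symplectic space, and $\omega(E)=\nu(m,p)$.

\begin{theorem}\label{thm:ovoid}
Let $q=p^f$ be a fixed power of a prime $p$. Then
$\nu(m,q)=m^{f(p-1)+o(1)}$ as $m\to\infty$. In particular, an extraspecial
group $E$ of order $p^{1+2m}$ satisfies $\omega(E)=m^{p-1+o(1)}$.
\end{theorem}

The upper bound here is that of Blokhuis and Moorhouse~\cite{BM}. What is new
is the lower bound for odd $p$, which we deduce from a theorem on tournaments.
A \emph{tournament} on a set $X$ is a set $T\subseteq X\times X$ containing no
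pair $(x,x)$ and containing exactly one of $(x,y)$ and $(y,x)$ whenever
$x\neq y$. Its elements are called \emph{arcs}. A \emph{rectangle} is a set
$P\times Q$ with $P,Q\subseteq X$.

\begin{theorem}\label{thm:tournament}
There is an absolute constant $c$ such that, for all integers $N\geq2$ and
$s\geq1$, there exist a tournament $T$ on $N$ points and a list of at most
$N^{1/s}\lambda(N)^c$ rectangles contained in $T$, with each arc of $T$ lying
in at least one and at most $s$ members of the list.
\end{theorem}

When two primes are present, the growth is no longer polynomial.

\begin{theorem}\label{thm:twoprimes}
Let $p$ and $\ell$ be distinct primes, and let $E_1$ and $E_2$ be extraspecial
of orders $p^{1+2m}$ and $\ell^{1+2m}$. There is $\varepsilon>0$, depending only
on $p$ and $\ell$, such that
$\log\omega(E_1\times E_2)\geq\varepsilon(\log m/\log\log m)^2$ for all large
$m$.
\end{theorem}

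In particular, $\omega(G\times H)$ is not bounded by any polynomial in
$\omega(G)$ and $\omega(H)$.

\subsection{Abelian coverings and the upper bound}\label{sec:coverings}

Let $\alpha(G)$ be the least number of abelian subgroups with union $G$, so that
$\omega(G)\leq\alpha(G)\leq|G:Z(G)|$.

\begin{definition}\label{def:hp}
{\rm Let $p$ be a prime. We write $h_p(n)$ and $\zeta_p(n)$ for the largest
values of $\alpha(G)$ and of $|G:Z(G)|$, respectively, among the groups $G$ such
that $\omega(G)\leq n$ and $|G:Z(G)|$ has no prime divisor less than $p$.}
\end{definition}

\begin{theorem}\label{thm:erdos}
\begin{description}
\item[$(a)$]For each fixed prime $p$, both $\log h_p(n)$ and $\log\zeta_p(n)$
are $n^{1/(p-1)+o(1)}$ as $n\to\infty$.
\item[$(b)$]There are absolute constants $c_1,c_2>0$ such that, for all large
$n$,
$$c_1\sqrt n\leq\log h_3(n)\leq\log\zeta_3(n)\leq c_2\sqrt n\,(\log n)^7.$$
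\end{description}
\end{theorem}

The lower bounds come from finite $p$-groups. Hence Part~$(a)$ also holds for
the class of finite $p$-groups, and Part~$(b)$ for the class of groups of odd
order.

\subsection{The problem of Erd\H{o}s and Neumann}\label{sec:history}

In answer to a question of Erd\H{o}s, B.~H.~Neumann~\cite{Neumann} showed that
the centre has finite index in any group without an infinite pairwise
non-commuting subset. Erd\H{o}s also asked for the growth of the function
$h_2(n)$, see~\cite[Problem~26]{Erdos}. Pyber~\cite{Pyber} gave exponential
upper bounds for $h_2(n)$ and $\zeta_2(n)$. In recent preprints
Lecomte~\cite{L1,L2,L3} determines both functions: for $n\geq9$ they equal
$2^{\lfloor(n-1)/2\rfloor}+1$ and $4^{\lfloor(n-1)/2\rfloor}$, and the extremal
groups are isoclinic to extraspecial $2$-groups. For odd primes, the symplectic
cliques used in~\cite{L3} have size linear in the dimension. This is enough to
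show that the prime $2$ is extremal, but such cliques cannot give a
subexponential bound.

At the other extreme are groups for which $\omega(G)$ is close to $|G:Z(G)|$ on
a logarithmic scale. Brown~\cite{Brown} treated the symmetric groups, and Azad,
Iranmanesh, Praeger and Spiga~\cite{AIPS}, whose paper was the starting point
for this one, treated the groups $\GL_n(q)$. In both cases an abelian covering
gives the right order of magnitude for $\omega(G)$. For extraspecial groups an
abelian covering is exponentially large in $m$, so other methods are needed.

Table~\ref{table:1} lists the earlier bounds for extraspecial groups. Further
constructions in small dimension are given in~\cite{CDPS}, and the same problem
for Pauli groups is studied in~\cite{SY}. For fixed odd $p$, the best earlier
lower bound known to us has order $m^{\log p}$, and comes from the third row of
the table.

\begin{table}[!h]
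\[\begin{array}{|l|l|l|}\hline
\textrm{Bound on }\omega(E)&\textrm{Conditions}&\textrm{Source}\\\hline
=2m+1&p=2&\textrm{Isaacs, see \cite{Bertram}}\\
\geq pm+1&p\textrm{ odd}&\textrm{Chin \cite{Chin}}\\
\geq p^j+1&2m=2^j,\ j\textrm{ odd}&\textrm{tensor products, see \cite{Cooperstein}}\\
\leq\binom{2m+p-2}{p-1}+1&&\textrm{the $p$-rank bound \cite{BM}}\\\hline
\end{array}\]
\caption{Earlier results for $E$ extraspecial of order $p^{1+2m}$}\label{table:1}
\end{table}

Several of our tools are borrowed. The undirected analogue of
Theorem~\ref{thm:tournament} is due to Alon~\cite{Alon}, whose lower bound shows
that the exponent $1/s$ is optimal. Comparing two strings at their first
difference, and replacing a test for equality by a random test, are standard in
communication complexity~\cite{KN}. The use of two primes follows Barrington,
Beigel and Rudich~\cite{BBR} and Grolmusz~\cite{Grolmusz}; our contribution
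there is to make the matrices alternating. The reduction from general groups to
commutator forms follows Pyber~\cite{Pyber}, and such forms are also the basic
tool of Lecomte. The principal new step is Proposition~\ref{prop:doubling}.

\subsection{Structure of the paper}\label{sec:structure}

Section~\ref{sec:idea} explains the method. The proofs of the theorems above are
located as follows.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main}. }The bounds are proved in
Section~\ref{sec:centre}, from Corollary~\ref{cor:dp} and
Propositions~\ref{prop:twoprimes} and~\ref{prop:reduction}. Their sharpness is
Lemma~\ref{lemma:examples}.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:ovoid}. }See
Section~\ref{sec:ovoids}.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:tournament}. }This occupies
Section~\ref{sec:blocky}.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:twoprimes}. }See
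Section~\ref{sec:twoprimes}.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:erdos}. }This is given at the end of
Section~\ref{sec:centre}.\qed

\medskip
Constants implied by the $O$-notation are absolute. For $n\geq2$ we have
$\lambda(n)\geq2$, $\lambda(2n)\leq2\lambda(n)$ and $\log n\leq\lambda(n)^2$,
and we use these inequalities without comment.

\section{Lower bound: idea of the proof}\label{sec:idea}

A square matrix is \emph{alternating} if it is skew-symmetric with zero
diagonal. An alternating matrix $M$ over $\F_q$, indexed by a set $X$, is the
Gram matrix of a family of vectors in every symplectic space over $\F_q$ of
dimension at least $\rank M$. Indeed, $M$ defines an alternating form on
$\F_q^X$, the quotient by the radical is symplectic of dimension $\rank M$, and
it embeds isometrically in any symplectic space of at least that dimension.

\begin{definition}\label{def:dp}
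{\rm For $N\geq2$, let $d_p(N)$ be the least rank of an alternating $N\times N$
matrix over $\F_p$ with no zero entry off the diagonal.}
\end{definition}

Let $H$ be a finite group with $H'\leq Z(H)$, and let $\xi:H'\to(\F_p,+)$ be a
homomorphism. The map $(x,y)\mapsto\xi([x,y])$ is a homomorphism in each
variable. Its \emph{radical}
$$R_\xi=\{x\in H\mid\xi([x,y])=0\textrm{ for all }y\in H\}$$
contains $H'$ and all $p$th powers, so $H/R_\xi$ is a symplectic space over
$\F_p$. We call its dimension the \emph{rank} of $\xi$. Lifting vectors from
$H/R_\xi$ to $H$ gives the following lemma.

\begin{lemma}\label{lemma:lift}
Let $M$ be an alternating matrix over $\F_p$, indexed by $X$, whose rank is at
most that of $\xi$. Then there are elements $g_x\in H$, for $x\in X$, with
$\xi([g_x,g_y])=M(x,y)$ for all $x,y\in X$.
\end{lemma}

Our aim is therefore to show that $d_p(N)$ is about $N^{1/(p-1)}$. The
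corresponding problem for symmetric matrices is easy: the Hamming distance on
words of length $p-1$ over an alphabet of size $u$ is non-zero modulo $p$ off
the diagonal, and has rank at most $(p-1)u$. An alternating matrix must, in
addition, distinguish $(x,y)$ from $(y,x)$.

The lexicographic order makes this distinction, by testing prefixes for equality
and then comparing one digit. The rank becomes small if each prefix is replaced
by a short random label, but then some tests succeed by accident. These
accidents contribute with either sign, and this costs a factor of about $2$ in
the exponent. We therefore replace the lexicographic order by a tournament in
which the direction of every arc is already certified by one of very few
rectangles. All accidents then have the correct sign, and $p-1$ of them are
needed to produce a zero modulo $p$.

\section{Blocky partitions of tournaments}\label{sec:blocky}

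The term \emph{blocky} in the next definition is taken from~\cite{HHH}.

\begin{definition}\label{def:scheme}
{\rm Let $X$ be a finite set. A subset of $X\times X$ is \emph{blocky} if it has
the form
$$\{(x,y)\in P\times Q\mid\varphi(x)=\varphi(y)\}$$
for some $P,Q\subseteq X$ and some function $\varphi$ on $X$. A \emph{scheme} of
\emph{size} $r$ on $X$ is a tournament $T$ on $X$, together with a partition of
$T$ into $r$ blocky sets, each lying in some rectangle contained in $T$. Empty
parts are allowed. We write $\rho(k)$ for the least size of a scheme on a set
with $2^k$ elements.}
\end{definition}

Every rectangle is blocky. An intersection of rectangles is a rectangle, and an
intersection of blocky sets is blocky. A scheme restricts to a scheme on any
subset of $X$, so $\rho$ is non-decreasing. Partitioning the arcs of any
tournament according to their first entry shows that $\rho(k)\leq2^k$.

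\begin{lemma}\label{lemma:compare}
Let $g_1,\ldots,g_w$ be functions from a finite set $Y$ to $\{0,1\}^k$. Then
$Y\times Y$ can be partitioned into at most $(2k+1)^w$ non-empty blocky sets
$B$, each lying in a rectangle $S_B$, so that for each $B$ and each $j$ one of
the following holds:
\begin{description}
\item[$(i)$]$g_j(x)=g_j(y)$ for all $(x,y)\in B$;
\item[$(ii)$]$g_j(x)\neq g_j(y)$ for all $(x,y)\in S_B$.
\end{description}
\end{lemma}
\begin{proof}
Consider first a single function $g$. One part is
$\{(x,y)\mid g(x)=g(y)\}$, with rectangle $Y\times Y$. For $1\leq i\leq k$ and
$\delta\in\{0,1\}$, take the rectangle of pairs $(x,y)$ such that the $i$th
digit of $g(x)$ is $\delta$ and that of $g(y)$ is $1-\delta$. The corresponding
part consists of the pairs in this rectangle for which $g(x)$ and $g(y)$ agree
in their first $i-1$ digits. These $2k+1$ blocky sets partition $Y\times Y$. For
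$w$ functions, take the common refinement of the $w$ partitions, intersect the
corresponding rectangles, and discard the empty parts.
\end{proof}

The next proposition squares the number of points at a small cost in the size of
the scheme.

\begin{proposition}\label{prop:doubling}
Let $k$ and $t$ be positive integers with $2^{\lceil k/t\rceil}\geq t^2$. Then
$$\rho(2k)\leq(2k+1)^{2t^2}\,2^{k/t+t}\,\rho(k).$$
\end{proposition}
\begin{proof}
Fix a scheme of size $\rho(k)$ on $X=\{0,1\}^k$, with tournament $T$. We use two
families of functions on $X$, both indexed by $1\leq j\leq t^2$.

Divide the $k$ coordinates into $t^2$ groups, possibly empty, each of size at
most $\lceil k/t^2\rceil$. Let $a_j$ be the projection onto the $j$th group.
Two elements of $X$ on which all the $a_j$ agree are equal.

Let $F$ be the field of order $2^{\lceil k/t\rceil}$, and choose $t^2$ distinct
points of $F$. As $|F|^t\geq2^k$, we may identify the elements of $X$ with
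distinct polynomials over $F$ of degree less than $t$. Let $e_j$ be evaluation
at the $j$th point. On two distinct elements of $X$, fewer than $t$ of the $e_j$
agree.

We now define a tournament on $Y=X\times X$. For $x=(x_1,x_2)$ and $y=(y_1,y_2)$
in $Y$, set
$$I(x,y)=\{j\mid a_j(x_1)=a_j(y_1)\},\qquad
J(x,y)=\{j\mid e_j(x_2)=e_j(y_2)\}.$$
Say that $(x,y)$ has \emph{type} $1$ if $J(x,y)\not\subseteq I(x,y)$, and
\emph{type} $2$ if $J(x,y)\subseteq I(x,y)$. The pairs $(x,y)$ and $(y,x)$ have
the same type. If the type is $1$, then $x_1\neq y_1$. If the type is $2$ and
$x_2=y_2$, then $J(x,y)$, and hence $I(x,y)$, contains every index, so that
$x=y$. Thus $x_i\neq y_i$ whenever $x\neq y$ and $(x,y)$ has type $i$. It
follows that
$$T^*=\bigcup_{i=1}^2\{(x,y)\in Y\times Y\mid(x,y)\textrm{ has type }i
\textrm{ and }(x_i,y_i)\in T\}$$
is a tournament on $Y$.

Apply Lemma~\ref{lemma:compare} to the $2t^2$ functions $x\mapsto a_j(x_1)$ and
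$x\mapsto e_j(x_2)$, each of which takes at most $2^k$ values. Let $B$ be a part
meeting $T^*$. It suffices to partition $B\cap T^*$ into at most
$2^{k/t+t}\rho(k)$ blocky sets, each lying in a rectangle contained in $T^*$.
The sets $I(x,y)$ and $J(x,y)$ take constant values $I$ and $J$ on $B$, so all
pairs in $B$ have the same type $i$. Moreover,
\begin{equation}\label{eq:IJ}
I(x,y)\subseteq I\quad\textrm{and}\quad J(x,y)\subseteq J\qquad
\textrm{for all }(x,y)\in S_B.
\end{equation}

Define a function $\psi$ on $Y$ as follows. If $i=1$, fix $j_0\in J\setminus I$
and put $\psi(x)=e_{j_0}(x_2)$. If $i=2$, put $\psi(x)=(a_j(x_1))_{j\in J}$. In
both cases $\psi(x)=\psi(y)$ for all $(x,y)\in B$. If $i=2$, then $B$ contains a
pair with $x_2\neq y_2$, because it meets $T^*$, and so $|J|<t$. Since both
$\lceil k/t\rceil$ and $t\lceil k/t^2\rceil$ are at most $k/t+t$, the function
$\psi$ takes at most $2^{k/t+t}$ values.

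For each value $v$ of $\psi$, consider the rectangle
$$S_v=\{(x,y)\in S_B\mid\psi(x)=\psi(y)=v\}.$$
We claim that every $(x,y)\in S_v$ has type $i$. If $i=1$, then $j_0\in J(x,y)$
by the definition of $\psi$, while $j_0\notin I(x,y)$ by Equation~\ref{eq:IJ}.
If $i=2$, then $J(x,y)\subseteq J$ by Equation~\ref{eq:IJ}, while
$J\subseteq I(x,y)$ by the definition of $\psi$. This proves the claim.

For $D\subseteq X\times X$, write
$D^{(i)}=\{(x,y)\in Y\times Y\mid(x_i,y_i)\in D\}$. This set is blocky, or a
rectangle, whenever $D$ is. As $v$ runs over the values of $\psi$ and $D$ over
the parts of the scheme on $X$, the blocky sets $B\cap S_v\cap D^{(i)}$
partition $B\cap T^*$. If $R$ is a rectangle with $D\subseteq R\subseteq T$,
then $B\cap S_v\cap D^{(i)}$ lies in the rectangle $S_v\cap R^{(i)}$, which is
contained in $T^*$ by the claim.
\end{proof}

\begin{corollary}\label{cor:rho}
$\log\rho(k)=O(k^{4/5})$ for $k\geq1$.
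\end{corollary}
\begin{proof}
For large $k$ we may take $t=\lceil k^{1/5}\rceil$ in
Proposition~\ref{prop:doubling}, which gives
$\log\rho(2k)\leq\log\rho(k)+O(k^{4/5})$. The same estimate holds for the
finitely many remaining $k$, because $\rho(2k)\leq4^k$. Summing a geometric
series proves the result when $k$ is a power of $2$, and the general case follows
as $\rho$ is non-decreasing.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:tournament}. }By
Corollary~\ref{cor:rho}, there is a scheme of size $r\leq\lambda(N)^{O(1)}$ on a
set of $2N$ points. Let $T$ be its tournament, and write its parts as
$$D_i=\{(x,y)\in P_i\times Q_i\mid\varphi_i(x)=\varphi_i(y)\}\qquad
(1\leq i\leq r).$$
On intersecting $P_i\times Q_i$ with a rectangle lying between $D_i$ and $T$, we
may assume that $P_i\times Q_i\subseteq T$.

Put $u=\lceil r(2N)^{1/s}\rceil$. Independently for each $i$, choose a uniformly
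random function $g_i$ from the image of $\varphi_i$ to $\{1,\ldots,u\}$. For
$1\leq i\leq r$ and $1\leq v\leq u$, the set
$$R_{i,v}=\{(x,y)\in P_i\times Q_i\mid
g_i(\varphi_i(x))=g_i(\varphi_i(y))=v\}$$
is a rectangle contained in $T$. For fixed $i$, these rectangles are disjoint.

Let $(x,y)$ be an arc, say $(x,y)\in D_j$. It lies in exactly one rectangle
$R_{j,v}$. If $i\neq j$, then either $(x,y)\notin P_i\times Q_i$ or
$\varphi_i(x)\neq\varphi_i(y)$, so the probability that $(x,y)$ lies in some
$R_{i,v}$ is at most $1/u$. These events are independent as $i$ varies. Hence
$(x,y)$ lies in more than $s$ members of our list with probability at most
$(r/u)^s\leq1/(2N)$.

There are fewer than $2N^2$ arcs. So, for some choice of the $g_i$, fewer than
$N$ arcs lie in more than $s$ members of the list. Delete one end of each such
arc, and restrict $T$ and the rectangles to $N$ of the remaining points. The
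length of the list is $ru\leq4r^2N^{1/s}\leq N^{1/s}\lambda(N)^{O(1)}$.\qed

\section{Partial ovoids: Proof of Theorem~\ref{thm:ovoid}}\label{sec:ovoids}

The indicator matrix of a rectangle has rank at most $1$ over any field. We also
use the fact that the rank of an entrywise product of matrices is at most the
product of their ranks.

\begin{corollary}\label{cor:dp}
For every prime $p$ and every $N\geq2$, we have
$d_p(N)\leq N^{1/(p-1)}\lambda(N)^{O(1)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:tournament} with $s=p-1$, and let $A$ be the sum of the
indicator matrices of the rectangles. If $x\neq y$, then one of $A(x,y)$ and
$A(y,x)$ is zero and the other lies in $\{1,\ldots,p-1\}$. So the reduction of
$A-A^{\mathsf T}$ modulo $p$ is alternating and has no zero off the diagonal.
Its rank is at most twice the number of rectangles.
\end{proof}

For completeness we include the short proof of the $p$-rank bound,
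see~\cite{BM}.

\begin{lemma}\label{lemma:BM}
If $q=p^f$, then $\nu(m,q)\leq\binom{2m+p-2}{p-1}^f+1\leq(2m)^{f(p-1)}+1$.
\end{lemma}
\begin{proof}
Let $M$ be the Gram matrix of $N$ pairwise non-orthogonal vectors in
$\F_q^{2m}$. The matrix with entries $M(x,y)^{p-1}$ has rank at most
$\binom{2m+p-2}{p-1}$, the number of monomials of degree $p-1$ in $2m$
variables. Applying a field automorphism to the entries does not change the
rank. Hence the matrix with entries
$$M(x,y)^{q-1}=\prod_{i=0}^{f-1}\left(M(x,y)^{p-1}\right)^{p^i}$$
has rank at most $\binom{2m+p-2}{p-1}^f$. This matrix has $0$ on the diagonal
and $1$ elsewhere, so its rank is at least $N-1$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:ovoid}. }The upper bound is
Lemma~\ref{lemma:BM}. For the lower bound, fix $0<\varepsilon<1$ and put
$N=\lceil m^{(1-\varepsilon)(p-1)}\rceil$. By Corollary~\ref{cor:dp}, we have
$fd_p(N)\leq2m$ for all large $m$. Let $M$ be a matrix attaining $d_p(N)$,
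indexed by $X$, and let $\theta_1,\ldots,\theta_f$ be a basis of $\F_q$ over
$\F_p$. The matrix indexed by $X^f$ with entries
$\sum_{i=1}^f\theta_iM(x_i,y_i)$ is alternating of rank at most $fd_p(N)$. It
has no zero off the diagonal, since the $\theta_i$ are independent over $\F_p$.
Therefore $\nu(m,q)\geq N^f\geq m^{(1-\varepsilon)f(p-1)}$.\qed

\medskip
For $p=3$, a direct construction gives a smaller error term.

\begin{proposition}\label{prop:three}
$d_3(2^k)=O(k^42^{k/2})$ for $k\geq1$.
\end{proposition}
\begin{proof}
Let $k\geq2$ and $j=\lceil k/2\rceil$, and let $M$ be a matrix attaining
$d_3(2^j)$, indexed by $X$. Regard the elements of $X$ as distinct words of
length $2$ over an alphabet of size $2^{\lceil j/2\rceil}$, and let $K$ be the
matrix of Hamming distances, read modulo $3$. Then $K$ is symmetric, vanishes
exactly on the diagonal, and has rank at most $2\cdot2^{\lceil j/2\rceil}$. For
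$x,y\in X\times X$, write $M_i=M(x_i,y_i)$ and $K_i=K(x_i,y_i)$, and set
$$M^*(x,y)=(K_1-K_2)M_1+(K_1+K_2)M_2.$$
The matrix $M^*$ is alternating, of rank at most $4\rank K\rank M$. If $x$ and
$y$ differ only in position $i$, then $M^*(x,y)=K_iM_i\neq0$. If they differ in
both positions, then $K_1,K_2\in\{1,-1\}$, so exactly one of the two summands is
non-zero. Thus $d_3(2^k)\leq8\cdot2^{\lceil j/2\rceil}d_3(2^j)$.

It follows that $w(k)=2^{-k/2}d_3(2^k)$ satisfies
$w(k)\leq16\,w(\lceil k/2\rceil)$. Hence
$w(k)\leq16^{\lceil\log k\rceil}w(1)=O(k^4)$.
\end{proof}

\section{Two primes: Proof of Theorem~\ref{thm:twoprimes}}\label{sec:twoprimes}

The first lemma is a form of the polynomial method used in~\cite{BBR,Grolmusz}.

\begin{lemma}\label{lemma:periodic}
Let $M=\sum_{i=1}^r\varepsilon_iZ_i$, where each $\varepsilon_i$ is $\pm1$ and
each $Z_i$ is the indicator matrix of a rectangle. Let $q$ be a power of $p$,
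and let $\chi:\Z\to\F_p$ be periodic with period $q$. Then the matrix with
entries $\chi(M(x,y))$ has rank at most $(r+1)^{q-1}$.
\end{lemma}
\begin{proof}
Write the function $z\mapsto\chi(\sum_i\varepsilon_iz_i)$ on $\{0,1\}^r$ as a
multilinear polynomial over $\F_p$. Let $\tau$ be the shift by $1$, acting on
the functions $\Z\to\F_p$ of period $q$. By inclusion and exclusion, the
coefficient of $\prod_{i\in S}z_i$ is the value at $0$ of
$\left(\prod_{i\in S}(\tau^{\varepsilon_i}-1)\right)\chi$. Now
$\tau^{-1}-1=-\tau^{-1}(\tau-1)$ and $(\tau-1)^q=\tau^q-1=0$, so this
coefficient vanishes when $|S|\geq q$. There remain at most $(r+1)^{q-1}$
monomials. On substituting $z_i=Z_i(x,y)$, each of them becomes the indicator
matrix of a rectangle.
\end{proof}

\begin{proposition}\label{prop:twoprimes}
Let $k\geq2$. For each prime $p$ there is an alternating matrix $M_p$ over
$\F_p$, indexed by $\{0,1\}^k$, such that
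\begin{description}
\item[$(i)$]$\rank M_p\leq2^{O(p\sqrt k\log k)}$;
\item[$(ii)$]if $p\neq\ell$ and $x\neq y$, then $M_p(x,y)$ and $M_\ell(x,y)$ are
not both zero.
\end{description}
\end{proposition}
\begin{proof}
For $1\leq i\leq2k$ and $1\leq j\leq k$, choose independent uniformly random
functions $g_{ij}:\{0,1\}^{j-1}\to\{1,\ldots,4k^2\}$. Let $\delta_{ij}(x,y)$ be
$1$ if $g_{ij}(x_1,\ldots,x_{j-1})=g_{ij}(y_1,\ldots,y_{j-1})$, and $0$
otherwise. Define a skew-symmetric integer matrix by
$$M(x,y)=\sum_{i=1}^{2k}\sum_{j=1}^k(x_j-y_j)\,\delta_{ij}(x,y).$$
Each of the $2k^2$ terms is a signed sum of $8k^2$ indicator matrices of
rectangles, so $M$ has the form required in Lemma~\ref{lemma:periodic}, with
$r=16k^4$.

Suppose that $x$ and $y$ first differ in position $j_0$. The terms with $j<j_0$
vanish, and those with $j=j_0$ add up to $\pm2k$. The terms with $j>j_0$ are
independent, take values in $\{0,\pm1\}$, and are each non-zero with probability
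at most $1/(4k^2)$. The probability that at least $2k$ of them are non-zero is
at most $(2k^2/4k^2)^{2k}=4^{-k}$. There are fewer than $4^k$ pairs with
$x\neq y$, so the $g_{ij}$ can be chosen to satisfy
\begin{equation}\label{eq:small}
0<|M(x,y)|<4k\qquad\textrm{whenever }x\neq y.
\end{equation}

Let $q_p$ be the least power of $p$ with $q_p\geq2\sqrt k$, so that
$q_p<2p\sqrt k$. Choose $\chi_p:\Z\to\F_p$ of period $q_p$, vanishing exactly on
the multiples of $q_p$, and satisfying $\chi_p(-z)=-\chi_p(z)$. For odd $p$ this
is possible because no non-zero residue modulo $q_p$ is its own negative, and
for $p=2$ we give $\chi_2$ the value $1$ on every non-zero residue. Put
$M_p(x,y)=\chi_p(M(x,y))$. This matrix is alternating, and Part~$(i)$ follows
from Lemma~\ref{lemma:periodic}. If $M_p(x,y)=M_\ell(x,y)=0$ with $p\neq\ell$,
then $M(x,y)$ is divisible by $q_pq_\ell\geq4k$, and so $x=y$ by
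Equation~\ref{eq:small}. This is Part~$(ii)$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:twoprimes}. }Put
$k=\lceil\varepsilon(\log m/\log\log m)^2\rceil$. If $\varepsilon$ is small
enough in terms of $p$ and $\ell$, and $m$ is large, then the matrices $M_p$ and
$M_\ell$ of Proposition~\ref{prop:twoprimes} have rank at most $2m$.
Lemma~\ref{lemma:lift} gives corresponding elements $g_x\in E_1$ and
$g'_x\in E_2$, and the $2^k$ elements $(g_x,g'_x)$ are pairwise
non-commuting.\qed

\section{The index of the centre}\label{sec:centre}

We need one external result, due to P.~M.~Neumann and Vaughan-Lee~\cite{NVL}: if
every conjugacy class of a finite group $G$ has at most $K$ elements, then
\begin{equation}\label{eq:BFC}
|G'|\leq K^{(3+5\log K)/2}.
\end{equation}
The following lemma is from~\cite{Pyber}.

\begin{lemma}\label{lemma:classes}
If $G$ is finite and $\omega(G)\leq n$, then every conjugacy class of $G$ has at
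most $4n^2$ elements.
\end{lemma}
\begin{proof}
Let $U$ be the set of elements with more than $2n$ conjugates. The centralisers
of the members of a maximal pairwise non-commuting subset of $U$ cover $U$.
There are at most $n$ of them, each of order less than $|G|/(2n)$, so
$|U|<|G|/2$. Hence every element of $G$ is a product of two elements outside
$U$, and has at most $(2n)^2$ conjugates.
\end{proof}

\begin{definition}\label{def:rp}
{\rm Let $G$ be finite and set $C=C_G(G')$. As $C$ centralises $C'$, it is
nilpotent of class at most $2$. Let $C_p$ be its Sylow $p$-subgroup. We denote by
$r_p$ the largest rank, in the sense of Section~\ref{sec:idea}, of a
homomorphism $\xi:H'\to\F_p$ with $H\leq C_p$.}
\end{definition}

For a set $\pi$ of primes, $z_\pi$ denotes the $\pi$-part of a positive integer
$z$.

\begin{proposition}\label{prop:reduction}
Let $G$ be finite with $\omega(G)\leq n$, where $n\geq3$. If $\pi$ is a set of
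primes and $r_p\leq r$ for all $p\in\pi$, then
$$\log|G:Z(G)|_\pi=O\left((\log n)^5+r(\log n)^3\right).$$
\end{proposition}
\begin{proof}
Write $L=\log n$. By Lemma~\ref{lemma:classes} and Equation~\ref{eq:BFC}, we
have $\log|G'|=O(L^2)$. The group $G/C$ embeds in the automorphism group of
$G'$, and $G'$ is generated by at most $\log|G'|$ elements. So
$\log|G:C|\leq(\log|G'|)^2=O(L^4)$.

Let $p\in\pi$, and put $H_0=C_p$. As long as $H_i$ is non-abelian, choose a
non-zero homomorphism $\xi:H_i'\to\F_p$ and let $H_{i+1}$ be its radical. Then
$|H_i:H_{i+1}|\leq p^r$ and $H_{i+1}'\leq\ker\xi<H_i'$. After at most
$\log_p|C_p'|$ steps we reach an abelian subgroup $A_p$, and
$|C_p:A_p|\leq|C_p'|^r$. Set
$$A=\prod_{p\in\pi}A_p\qquad\textrm{and}\qquad B=A\times\prod_{p\notin\pi}C_p.$$
Then $|C:B|\leq|C'|^r\leq|G'|^r$, and hence $\log|G:B|=O(L^4+rL^2)$.

Now $A$ is central in $B$, and $G$ is generated by $B$ and at most $\log|G:B|$
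further elements. The centraliser of each of these has index at most $4n^2$, so
$$\log|A:A\cap Z(G)|\leq\log(4n^2)\log|G:B|=O(L^5+rL^3).$$
Finally, $|G:Z(G)|$ divides $|G:B|\,|B:A|\,|A:A\cap Z(G)|$, and no prime in
$\pi$ divides $|B:A|$.
\end{proof}

The examples showing that our exponents are optimal are the extraspecial groups.

\begin{lemma}\label{lemma:examples}
Let $p$ be a prime, let $n>2^{p-1}$, and put
$m=\lfloor(n-1)^{1/(p-1)}/2\rfloor$. An extraspecial group $E$ of order
$p^{1+2m}$ has $\omega(E)\leq n$, $|E:Z(E)|=p^{2m}$ and $\alpha(E)\geq p^m$.
\end{lemma}
\begin{proof}
The bound on $\omega(E)$ is Lemma~\ref{lemma:BM}. An abelian subgroup of $E$ has
totally isotropic image in $E/Z(E)$, and so has order at most $p^{m+1}$. This
gives the bound on $\alpha(E)$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}. }We first reduce to finite
groups. By~\cite{Neumann}, the centre of $G$ has finite index. Let $H$ be
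generated by a transversal of $Z(G)$. Then $Z(H)=H\cap Z(G)$ has finite index in
$H$, so it is finitely generated and has a torsion-free subgroup $K$ of finite
index. By Schur's theorem $H'$ is finite, and hence $K\cap H'=1$. So two elements
of $H$ commute if and only if their images in $H/K$ do. Thus the finite group
$H/K$ has the same clique number and the same central index as $G$, and we may
assume that $G$ is finite.

Choose $k$ with $n<2^k\leq2n$. If $r_p\geq d_p(2^k)$, then
Lemma~\ref{lemma:lift} gives $2^k$ pairwise non-commuting elements of $G$, which
is impossible. Therefore Corollary~\ref{cor:dp} yields
\begin{equation}\label{eq:rp}
r_p<d_p(2^k)\leq n^{1/(p-1)}\lambda(n)^{O(1)}\qquad\textrm{for every prime }p.
\end{equation}
If $p>k^{1/5}$, then $n^{1/(p-1)}\leq2^{2k/p}\leq\lambda(2n)^2$. If
$p\leq k^{1/5}$, then the matrix $M_p$ of Proposition~\ref{prop:twoprimes} has
rank at most $2^{O(k^{7/10}\log k)}$. So there is an absolute constant $c_0$
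such that $r_p\leq\lambda(n)^{c_0}$ in the first case, and
$\rank M_p\leq\lambda(n)^{c_0}$ in the second.

We claim that $r_p>\lambda(n)^{c_0}$ for at most one prime $p$. Suppose that
this holds for two primes $p\neq\ell$. Then both are at most $k^{1/5}$, so
Lemma~\ref{lemma:lift} applies to $M_p$ and $M_\ell$ and gives elements
$g_x\in C_p$ and $g'_x\in C_\ell$, for $x\in\{0,1\}^k$. By
Proposition~\ref{prop:twoprimes}~$(ii)$, the $2^k$ elements $g_xg'_x$ of
$C_p\times C_\ell$ are pairwise non-commuting. This contradiction proves the
claim.

Let $p$ be the exceptional prime, or let $p=2$ if there is none. Write
$|G:Z(G)|=p^ab$ with $b$ coprime to $p$. Proposition~\ref{prop:reduction} with
$\pi=\{p\}$, together with Equation~\ref{eq:rp}, gives the bound on $p^a$. The
same proposition, with $\pi$ the set of all other primes and
$r=\lambda(n)^{c_0}$, gives the bound on $b$. The last assertion of the theorem
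follows from Lemma~\ref{lemma:examples}.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:erdos}. }We have
$h_p(n)\leq\zeta_p(n)$, and both lower bounds follow from
Lemma~\ref{lemma:examples}. Let $G$ be as in Definition~\ref{def:hp}; as above,
we may assume that $G$ is finite. Apply Proposition~\ref{prop:reduction} with
$\pi$ the set of primes not less than $p$. By Equation~\ref{eq:rp} we may take
$r=n^{1/(p-1)}\lambda(n)^{O(1)}$, and Part~$(a)$ follows.

For Part~$(b)$, Equation~\ref{eq:rp} and Proposition~\ref{prop:three} give
$r_3=O(\sqrt n(\log n)^4)$, while
$r_\ell\leq n^{1/4}\lambda(n)^{O(1)}=O(\sqrt n)$ for all primes $\ell\geq5$. So
when $p=3$ we may take $r=O(\sqrt n(\log n)^4)$.\qed

\section{Concluding comments}

The constructions also apply to moduli which are not prime. For $d\geq2$, let
$\Psi_d(m)$ be the largest number of pairwise non-orthogonal vectors in
$(\Z/d\Z)^{2m}$, for the form $\langle(a;b),(a';b')\rangle=a\cdot b'-b\cdot a'$.
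This is the clique number of the Pauli group on $m$ qudits of dimension $d$,
considered in~\cite{SY}.

\begin{proposition}\label{prop:pauli}
Fix $d\geq2$. If $d$ is a prime power, then $\Psi_d(m)=m^{d-1+o(1)}$. Otherwise
$\Psi_d(m)$ grows faster than every polynomial in $m$.
\end{proposition}
\begin{proof}
Let $P_i\times Q_i$ be the rectangles of Theorem~\ref{thm:tournament}, with
$s=d-1$. Assign to a point $x$ the vector $(a;b)$ with entries $0$ and $1$ in
which $a_i=1$ exactly when $x\in P_i$, and $b_i=1$ exactly when $x\in Q_i$. The
product of two of these vectors is one of $\pm1,\ldots,\pm(d-1)$. Hence
$\Psi_d(m)\geq m^{d-1-o(1)}$ for every $d$.

Let $d$ be a prime power. Take $N$ pairwise non-orthogonal vectors, with entries
represented in $\{0,\ldots,d-1\}$. A product $ab$ of two such entries counts the
pairs $(u,v)\in\{1,\ldots,d-1\}^2$ with $a\geq u$ and $b\geq v$. So the integer
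Gram matrix is a signed sum of $2m(d-1)^2$ indicator matrices of rectangles.
Applying the indicator function of $d\Z$ to its entries gives the identity
matrix, and Lemma~\ref{lemma:periodic} yields $N\leq(2m(d-1)^2+1)^{d-1}$.

Finally, let $p$ and $\ell$ be distinct primes dividing $d$. Given
$(a;b)\in\F_p^{2m}$ and $(a';b')\in\F_\ell^{2m}$, lift their entries to $\Z$ and
form the vector $(a,a';(d/p)b,(d/\ell)b')$ in $(\Z/d\Z)^{4m}$. Two such vectors
are orthogonal only if their constituents are orthogonal both over $\F_p$ and
over $\F_\ell$. Thus $\Psi_d(2m)\geq\omega(E_1\times E_2)$, with $E_1$ and $E_2$
as in Theorem~\ref{thm:twoprimes}, and that theorem completes the proof.
\end{proof}

We have determined exponents, and not orders of magnitude. We do not know
whether $\nu(m,p)$ is at least a constant multiple of $m^{p-1}$ for odd $p$; by
Proposition~\ref{prop:three}, the gap for $p=3$ is at most a power of $\log m$.
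Nor do we know the best possible bound on the factor $b$ in
Theorem~\ref{thm:main}.

\end{document}
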